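# Indirect Covering for Constrained Arbitrarily Varying Channels with State Information at the Encoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the deterministic-code capacity of the constrained arbitrarily varying channel (AVC) with channel state information (CSI) at the encoder. It was previously known only under non-symmetrizability conditions, and we show that no such condition is needed. With *non-causal* CSI and constraints on both the input and the state, deterministic codes achieve the random-code capacity, even for maximal error. The scheme is based on *indirect covering*. The decoder maps its output to a short list of tags. The encoder foresees which tags the jammer can forge, and selects one that defeats them and points to a codebook suited to the states. For average error, deterministic codes also achieve the random-code capacity with *causal* CSI under a state constraint, and with *strictly causal* CSI under both constraints. In the last case an arbitrarily noisy observation suffices, provided that it identifies the distribution of the state. As an example, we find the capacity of a noisy memory with adversarial defects.

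## I. Introduction

An AVC describes communication in the presence of a jammer, which chooses the channel state at every time. Usually both the transmitter and the jammer have limited resources, and this is expressed by cost constraints. This work concerns constrained AVCs in which the encoder observes the states and the decoder does not.

Blackwell, Breiman and Thomasian [1] found the capacity of the AVC with random codes, that is, when the encoder and decoder share randomness that is hidden from the jammer. Ahlswede [2] showed that without constraints, the average-error capacity of deterministic codes is either the same or zero. His *elimination* technique reduces a random code to polynomially many deterministic codes and announces the chosen one in a short prefix. Csiszár and Narayan [3] proved that the capacity is zero exactly when the channel is *symmetrizable*, meaning that the jammer can pass itself off as a second encoder. They also showed that under constraints the capacity can be positive and still smaller than the random-code capacity. Elimination fails there because the jammer can afford to destroy any short prefix.

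For i.i.d. states known at the encoder, the capacity was found by Shannon [4] in the causal case and by Gel'fand and Pinsker [5] in the non-causal case. Ahlswede [6] solved the unconstrained AVC with non-causal CSI, again using a prefix. Pereg and Steinberg [7] studied the constrained problem. They found the random-code capacity with non-causal CSI, and with causal CSI when only the state is constrained. For deterministic codes they showed that these rates are achievable under conditions of non-symmetrizability type. To the best of our knowledge, the general case has remained open.

Our main contribution is to settle these two problems, along with the strictly causal one. We use an idea from semi-deterministic relaying. In the cooperative binning of Kolte et al. [8], a relay maps its observation to a bin index without decoding and without knowing the states. Gattegno, Permuter, Shamai and Özgür [9] added look-ahead. Their encoder can predict the bin index, so it searches among candidates until the index points to a codeword that matches the upcoming states. They call this *indirect covering*. An earlier scheme of the same kind appears in [10].

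We use indirect covering in place of the prefix. Our link is noisy and the jammer can forge indices, so the bin index cannot be predicted exactly. We therefore let the binning map return a list. Whatever the states are, only a bounded number of false indices can enter this list, and the encoder can compute them from the states. Each index, which we call a *tag*, carries a name and a set of names that it accuses of being forged. With look-ahead, the encoder finds a tag that accuses all the forged tags and is accused by none of them. Without look-ahead, it accuses the forgers afterwards. They cannot reply, because the jammer does not know the name of the true encoder.

Several ingredients have precedents. Bounded lists for AVCs were studied in [11], [12]. The need to convey control information past an adversary with a budget also arises in codes for localized errors [13]. The accusation rule is a form of Schütte's domination property for tournaments [14]. Feedback [15] and correlated sources [16] are known to restore the random-code capacity of an unconstrained AVC, but they do so by giving the encoder and decoder correlated observations.

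Section II gives the definitions and theorems. Sections III and IV contain special cases and an example. The proofs are in Sections V and VI, and Section VII concludes.

## II. Problem Definition and Main Results

### A. Notation

All alphabets are finite, and logarithms are natural except in Section IV. We write $[N]=\{1,\dots,N\}$, $P_{x^n}$ for the type of $x^n$, and $\|\cdot\|$ for the $\ell_1$ norm. A quantity is *exponentially small* if it is at most $e^{-cn}$ for large $n$, where $c>0$ does not depend on the message, the state sequence or the tag.

The channel $W(y|x,s)$ is memoryless. The costs are $\phi:\mathcal X\to[0,1]$ and $\ell:\mathcal S\to[0,\infty)$, each with minimum zero, and the budgets are $\Gamma,\Lambda>0$. Let
$$\mathcal Q=\Big\{q:\ \sum_s q(s)\ell(s)\le\Lambda\Big\}.$$
A sequence $s^n$ is *admissible* if $P_{s^n}\in\mathcal Q$. A *strategy* is a map $t:\mathcal S\to\mathcal X$, and we identify constant strategies with inputs. Define
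$$W_q(y|t)=\sum_s q(s)W(y|t(s),s).$$
We write $I(p,W_q)$ for the mutual information across $W_q$ when the strategy has distribution $p$.

### B. AVC with Non-causal CSI

**Definition 1 (Code).** A code of rate $R$ and length $n$ has a message set of size at least $e^{nR}$, an encoder $x^n(m,s^n)$ and a decoder $\hat m(y^n)$. It must satisfy $\sum_i\phi(x_i)\le n\Gamma$ for every $m$ and $s^n$.

**Definition 2 (Achievable rate).** Let $e(m,s^n)$ be the error probability for message $m$ and states $s^n$. A rate is achievable for *maximal error* if there are codes with $\max_m e(m,s^n)\to0$ uniformly over admissible $s^n$. For *average error*, the maximum over $m$ is replaced by the mean.

The capacity is the supremum of the achievable rates. The random-code capacity is defined in the same way, with the code drawn at random and the error averaged over the draw.

For $S\sim q$, define
$$G(q,\Gamma)=\max\,\big[I(U;Y)-I(U;S)\big],$$
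where the maximum is over $p_{U|S}$ and $X=f(U,S)$ with $\mathbb E\,\phi(X)\le\Gamma$. This is the capacity for i.i.d. states known non-causally at the encoder, and the alphabet $\mathcal U$ can be fixed in terms of $|\mathcal X|$ and $|\mathcal S|$ [5], [17, Ch. 7]. Time sharing with a zero-cost input gives
$$G(q,\lambda\Gamma)\ge\lambda\,G(q,\Gamma),\qquad 0\le\lambda\le1. \tag{1}$$
Compactness and (1) show that $G$ is continuous in $q$.

**Theorem 1.** *For every AVC with non-causal CSI at the encoder, the deterministic-code capacity under both constraints is*
$$C_{\rm nc}=\min_{q\in\mathcal Q}G(q,\Gamma). \tag{2}$$
*This holds for both average and maximal error.*

The right-hand side of (2) is the random-code capacity found in [7]. Under maximal error the jammer knows the code and the message. Its only handicap is that it must fix the states before the encoder acts.

### C. AVC with Causal or Strictly Causal CSI

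With causal CSI, the input at time $i$ is $x_i(m,s^i)$. With strictly causal CSI, it is $x_i(m,V^{i-1})$. Here $V_i$ is drawn from $p_{V|S}(\cdot|s_i)$, independently over time and independently of the channel noise. The observation is *identifiable* if the vectors $p_{V|S}(\cdot|s)$, $s\in\mathcal S$, are linearly independent. One example is $V=S$. Another is an erasure channel with any erasure probability below one.

**Theorem 2.** *For every AVC, the deterministic-code capacity for average error equals the random-code capacity in the following two settings.*

*(a) With causal CSI, a state constraint and no input constraint,*
$$C_{\rm c}=\min_{q\in\mathcal Q}\ \max_{p}\ I(p,W_q), \tag{3}$$
*where $p$ ranges over distributions on strategies.*

*(b) With identifiable strictly causal CSI and both constraints,*
$$C_{\rm sc}=\min_{q\in\mathcal Q}\ \max_{p:\ \mathbb E\phi(X)\le\Gamma}\ I(p,W_q), \tag{4}$$
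*where $p$ ranges over distributions on $\mathcal X$.*

The restriction to average error is necessary, as Section IV shows.

## III. Special Cases

*Case 1: Non-causal CSI without constraints.* If both budgets are inactive, $\mathcal Q$ contains all distributions and Theorem 1 becomes Ahlswede's theorem [6].

*Case 2: Strictly causal CSI.* Expression (4) is the random-code capacity of the AVC with no CSI at all. For i.i.d. states, strictly causal CSI is useless. Against a jammer, it closes the whole gap between deterministic and random codes. In particular, it raises the capacity of an unconstrained symmetrizable AVC from zero to the random-code capacity.

## IV. An Example: Memory with Adversarial Defects

Let $\mathcal X=\mathcal Y=\{0,1\}$ and $\mathcal S=\{*,0,1\}$. In state $*$ the cell is a binary symmetric channel with crossover probability $\alpha<1/2$. In state $s\in\{0,1\}$ it is stuck, and $Y=s$. At most $\Lambda n$ cells are stuck, where $\Lambda<1$, and there is no input constraint. For random defects this model is treated in [18]. Let $h$ denote the binary entropy in bits.

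*No CSI.* For $\Lambda>1/2$ the capacity is zero. The jammer draws a random message and, independently in each cell with probability $1/2$, sticks the cell at a noisy copy of that message's codeword symbol. The output distribution is then symmetric in the true and false messages. The same attack defeats every code whose $i$th input depends on the states only through $s_i$, since a stuck cell ignores its input.

*Causal or strictly causal CSI.* The inner maximum in (3) and (4) is convex in $q$ and symmetric in $q(0),q(1)$. Hence
$$C_{\rm c}=C_{\rm sc}=1-h\big((1-\Lambda)\alpha+\Lambda/2\big).$$

*Non-causal CSI.* Let $\lambda=q(0)+q(1)$. On a working cell take $U=X$ uniform. On a stuck cell let $U$ be the stuck value flipped with probability $\alpha$. Then $\mathbb P[U\ne Y]=\alpha$, so
$$G\ge H(U|S)-H(U|Y)\ge(1-\lambda)(1-h(\alpha)).$$
This is also the capacity when the decoder knows the states, so $C_{\rm nc}=(1-\Lambda)(1-h(\alpha))$.

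**Table I.** Deterministic-code capacity in bits, for $\alpha=0.1$ and average error.

| $\Lambda$ | No CSI | Causal or strictly causal CSI | Non-causal CSI |
|---|---|---|---|
| 0.60 | 0 | 0.0752 | 0.2124 |
| 0.75 | 0 | 0.0290 | 0.1328 |
| 0.90 | 0 | 0.0046 | 0.0531 |

Look-ahead matters for maximal error. Take $\alpha=0$. A causal code with maximal error below one makes no errors. Against a jammer that sticks a cell only in order to flip it, such a code is a feedback code correcting $\lfloor\Lambda n\rfloor$ errors. These codes have rate zero for $\Lambda>1/3$ [19], although $C_{\rm c}>0$.

## V. Proof for Theorem 1

### A. Direct

We first construct the binning map, which is used for both theorems. Fix a set $\mathcal T$ of strategies and define
$$\Delta(q)=\max_{t,t'\in\mathcal T,\ y\in\mathcal Y}\big|W_q(y|t)-W_q(y|t')\big|.$$
This function is convex, continuous and at most one. Given $d\in(0,1]$ and $0<\delta\le d/(8|\mathcal T|)$, set
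$$\beta=\frac{\delta}{|\mathcal T|},\qquad \eta=\frac{\beta d}{20|\mathcal S|},\qquad L=\Big\lceil\frac{8|\mathcal S|}{\eta^2}\Big\rceil. \tag{5}$$

Each tag $a$ in a set $\mathcal A$ is assigned a *mark* $g_a\in(\mathcal T\cup\{\perp\})^k$, with support $I_a=\{i:g_a(i)\ne\perp\}$. To *send $x^k$ with tag $a$* means to apply the strategy $g_a(i)$ to $s_i$ for $i\in I_a$, and to send $x_i$ for $i\notin I_a$. Let
$$h_{a,t}(i)=\mathbb 1[g_a(i)=t]-\beta,\qquad c_{a,t,t'}=h_{a,t}-h_{a,t'}.$$
The vector $c_{a,t,t'}$ has entries in $\{0,\pm1\}$ and vanishes outside $I_a$. The binning map is
$$\mathrm{bin}(y^k)=\Big\{a:\ \Big|\sum_i c_{a,t,t'}(i)\,\mathbb 1[y_i=y]\Big|\ge\frac{\beta dk}{2}\ \text{ for some }t,t',y\Big\}.$$
It uses neither the states nor any codebook. The tags that are correlated with the states form the sets
$$\mathcal D_\xi(s^k)=\Big\{a:\ \Big|\sum_i h_{a,t}(i)\,\mathbb 1[s_i=s]\Big|\ge\xi k\ \text{ for some }t,s\Big\}.$$
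We call the members of $\mathcal D_\eta(s^k)$ *suspects*. Finally, $x^k$ is *neutral* for $s^k$ if there is a channel $w(y|s)$ such that
$$\Big|\sum_i c_{a,t,t'}(i)\big(W(y|x_i,s_i)-w(y|s_i)\big)\Big|\le\eta k\qquad\text{for all }a,t,t',y. \tag{6}$$

**Lemma 1 (List binning lemma).** *Let $|\mathcal A|$ be at most polynomial in $k$. For all large $k$ there are marks such that the following hold for every $s^k$.*

1. *$|I_a|\le2\delta k$ for every $a$.*
2. *$|\mathcal D_\eta(s^k)|\le|\mathcal D_{\eta/2}(s^k)|\le L$.*
3. *If the symbols $X_i$ are drawn independently from some $p(x|s_i)$, then $X^k$ is neutral with probability at least $1-e^{-\eta^2k}$.*
4. *Suppose that a neutral sequence is sent with tag $a$. With probability at least $1-e^{-\eta^2k}$, both of the following hold:*
   - *$\mathrm{bin}(Y^k)\subseteq\{a\}\cup\mathcal D_\eta(s^k)$;*
   - *if $a\notin\mathcal D_\eta(s^k)$ and $\Delta(P_{s^k})\ge d$, then $a\in\mathrm{bin}(Y^k)$.*

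The proof is in the Appendix. The bound $L$ does not depend on the number of tags. We can therefore make the tags long enough to name all the suspects.

We also need a standard packing bound [20, Ch. 2]. Let $\theta(\rho)$ be the largest difference in mutual information between two PMFs on $\mathcal U\times\mathcal Y$ at distance at most $\rho$. Then $\theta(\rho)\to0$ as $\rho\to0$. If $\tilde U^n$ is i.i.d., $y^n$ is fixed and $\Pi$ is a set of joint PMFs, then
$$\mathbb P\big[P_{\tilde U^n,y^n}\text{ is within }\rho\text{ of }\Pi\big]\le(n+1)^{|\mathcal U||\mathcal Y|}\,e^{-n(\inf_\Pi I(U;Y)-\theta(\rho))}. \tag{7}$$

We now give the scheme. Assume $C_{\rm nc}>0$, fix $R<C_{\rm nc}$, and let $\mathcal T$ contain all strategies. Suppose that $\Delta(q)=0$. Comparing strategies that differ at one state shows that $W(\cdot|x,s)$ does not depend on $x$ whenever $q(s)>0$, and then $G(q,\Gamma)=0$. Hence $d=\min_{q\in\mathcal Q}\Delta(q)$ is positive.

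By (1), we can take $\delta\le d/(8|\mathcal T|)$ so small that every $q\in\mathcal Q$ has a pair $(p_{U|S},f)$ with
$$\mathbb E\,\phi(X)\le\Gamma-3\delta,\qquad I(U;Y)-I(U;S)\ge R+\theta(6\delta)+3\delta. \tag{8}$$
Fix one such pair for each $q$.

*Tags:* A tag is a triple $a=(\nu,A,q)$. Its *name* is $\nu\in[n]$. It *accuses* the names in $A\subseteq[n]$, where $|A|\le L$. The last entry is a type $q\in\mathcal Q$ of length $n$. There are polynomially many tags, so Lemma 1 applies with $k=n$. We say that $(\nu,A,q)$ *beats* $(\nu',A',q')$ if $\nu'\in A$ and $\nu\notin A'$. Two tags cannot beat each other.

*Codebook:* For each tag $a=(\nu,A,q)$ and each message $m$, draw a subcodebook of $\lceil e^{n(I(U;S)+2\delta)}\rceil$ words, i.i.d. according to $p_U$. The distributions are those fixed for $q$, and all draws are independent.

For $s^n$ of type $q$, call a word $u^n$ *suitable* if:

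- (S1) $\|P_{u^n,s^n}-p_{U,S}\|\le\delta$;
- (S2) the sequence $x_i=f(u_i,s_i)$ is neutral for $s^n$;
- (S3) $\prod_ip_{U|S}(u_i|s_i)\le e^{n(I(U;S)+\delta)}\prod_ip_U(u_i)$.

To *transmit $m$ under $a$*, take the first suitable word in the subcodebook of $(a,m)$ and send the sequence $f(u_i,s_i)$ with tag $a$. By (8), (S1) and Lemma 1(1), the cost is at most $n\Gamma$.

The *data decoder of $a$* outputs the unique message whose subcodebook contains a word with $\|P_{u^n,y^n}-p_{U,Y}\|\le6\delta$. Call $a$ *good* for $(m,s^n)$ if a suitable word exists and, when $m$ is transmitted under $a$, this decoder errs with probability at most $e^{-cn}$. The constant $c>0$ is fixed below.

*Encoder:* Let $s^n$ be admissible, with type $q$. Let $A$ be the set of names of the suspects. Let $\mathcal F$ consist of $A$ and all names accused by some suspect. By Lemma 1(2), $|A|\le L$ and $|\mathcal F|\le L+L^2$. The encoder searches the candidates
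$$(\nu,A,q),\qquad \nu\in[n]\setminus\mathcal F, \tag{9}$$
for one that is good for $(m,s^n)$, and transmits $m$ under it. For inadmissible states it sends a zero-cost word.

*Decoder:* The decoder finds the tag in $\mathrm{bin}(y^n)$ that beats all the other tags in this list. It then runs the data decoder of that tag.

*Analysis of error probability:* Fix $m$, an admissible $s^n$ and a candidate $a$. We bound three events, averaging over the codebook of $a$.

- *No suitable word exists.* If $U_i\sim p_{U|S}(\cdot|s_i)$ independently, then $U^n$ is suitable with probability at least $1/2$ for large $n$. This follows from Hoeffding's inequality for (S1), Lemma 1(3) for (S2), and Chebyshev's inequality for (S3). In (S3) the log-likelihood ratio has mean $nI(U;S)$ and variance at most $4|\mathcal U|n$, so the estimate is uniform in $s^n$. By (S3), a word drawn from $p_U$ is then suitable with probability at least $\frac12e^{-n(I(U;S)+\delta)}$. The event therefore has probability at most $\exp(-e^{n\delta}/2)$.

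- *The transmitted word fails the test.* Without the mark, (S1) puts the expected joint type of $(u^n,Y^n)$ within $\delta$ of $p_{U,Y}$. The mark changes at most $2\delta n$ inputs, which moves this expectation by at most $4\delta$. A further deviation of more than $\delta$ has exponentially small probability.

- *A word of another message passes the test.* These words are independent of $Y^n$. By (7) and (8), the probability is at most a polynomial times $e^{-n\delta}$.

For some $c>0$, the three probabilities sum to at most $e^{-2cn}$. By Markov's inequality, $a$ fails to be good with probability at most $e^{-cn}$.

For large $n$ there are at least $n/2$ candidates in (9), and their codebooks are independent. All of them fail with probability at most $e^{-cn^2/2}$. There are only exponentially many pairs $(m,s^n)$. Hence some realization of the codebooks has a good candidate for every message and every admissible state sequence. Fix this realization.

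It remains to show that the decoder finds the chosen tag $a=(\nu,A,q)$. Since $\nu\notin A$, this tag is not a suspect. Also $\Delta(q)\ge d$, and the data sequence is neutral. By Lemma 1(4), with probability at least $1-e^{-\eta^2n}$ the list $\mathrm{bin}(Y^n)$ contains $a$ and otherwise only suspects. The name of every suspect is in $A$. No suspect accuses $\nu$, because $\nu\notin\mathcal F$. Thus $a$ beats every other tag in the list, and
$$e(m,s^n)\le e^{-\eta^2n}+e^{-cn}$$
for every $m$ and every admissible $s^n$. $\square$

### B. Converse

Take $q$ with $\sum_sq(s)\ell(s)<\Lambda$. States drawn i.i.d. from $q$ are admissible with probability tending to one. A code with vanishing average error on the AVC therefore has vanishing average error for these states. The Gel'fand–Pinsker converse gives $R\le G(q,\Gamma)$. Such $q$ are dense in $\mathcal Q$ and $G$ is continuous, so $R\le C_{\rm nc}$.

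The argument also covers random codes, by fixing the realization that is best for the i.i.d. states. $\square$

## VI. Proof for Theorem 2

### A. Direct

The encoder can no longer foresee the suspects. We divide the block into windows and let it accuse the suspects of earlier windows. Its own name is a bin index of the message, so the state sequence does not depend on it.

In part (a), let $\mathcal T$ contain all strategies and put $V=S$. In part (b), let $\mathcal T=\mathcal X$. Let $C$ denote (3) or (4), assume $C>0$, and fix $R<C$. Then $d_0=\min_{q\in\mathcal Q}\Delta(q)$ is positive. Put $d=d_0/2$ and $B=\lceil6/d_0\rceil$.

The function $I(p,W_q)$ is concave in $p$ and convex in $q$, so the minimum and maximum can be exchanged. Hence, for small enough $\delta\le d/(8|\mathcal T|)$, there is a distribution $p$ on $\mathcal T$ with
$$\min_{q\in\mathcal Q}I(p,W_q)\ge R+\theta(6\delta)+\delta, \tag{10}$$
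where $\theta$ is defined with $\mathcal U=\mathcal T$. In part (b) we may also assume $\mathbb E\,\phi(X)\le\Gamma-3\delta$, by mixing $p$ with a zero-cost input.

*Windows and tags:* Use $B$ consecutive windows of length $k=\lfloor n/B\rfloor$. The remaining symbols carry no mark. A tag is a pair $(\nu,A)$ with $\nu\in[n]$, $A\subseteq[n]$ and $|A|\le BL$. The marks of Lemma 1 are used in every window.

Write $s_{(j)}$ for the states in window $j$, and call the window *usable* if $\Delta(P_{s_{(j)}})\ge d$. For admissible $s^n$, convexity and continuity give
$$\sum_{j=1}^B\Delta(P_{s_{(j)}})\ge Bd_0-o(1).$$
With at most one usable window, this sum would be at most $1+Bd_0/2\le\frac23Bd_0$. So for large $n$ there are at least two usable windows $j_1<j_2$.

*Codebook:* A message is a pair $(\nu,m')\in[n]\times[\lceil e^{nR}\rceil]$. For each message, draw a word $t^n$ i.i.d. according to $p$. Its data symbols are $x_i=t_i(s_i)$.

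*Encoder:* By identifiability there are functions $\psi_s$ with
$$\sum_vp_{V|S}(v|s')\,\psi_s(v)=\mathbb 1[s'=s].$$
After window $j$ the encoder computes
$$\hat{\mathcal D}_j=\Big\{a:\ \Big|\sum_ih_{a,t}(i)\,\psi_s(V_i)\Big|\ge\tfrac34\eta k\ \text{ for some }t,s\Big\},$$
where $i$ runs over the positions of that window. Let $A_j$ be the set of names of the tags in $\hat{\mathcal D}_1\cup\dots\cup\hat{\mathcal D}_{j-1}$, truncated to $BL$ names if necessary. In window $j$ the encoder sends its data symbols with the tag $a_j=(\nu,A_j)$. This respects the required causality in both parts.

In part (b), if the cost of $t^n$ exceeds $n(\Gamma-2\delta)$, the encoder sends a zero-cost word instead. The input constraint therefore always holds.

*Decoder:* Let $\mathcal L_j$ be the list that the binning map returns for window $j$. A tag $(\nu',A')\in\mathcal L_j$ is *valid* if $A'$ contains every name other than $\nu'$ that occurs in $\mathcal L_1,\dots,\mathcal L_{j-1}$.

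The decoder takes the last window that has a valid tag and reads a name $\hat\nu$ from such a tag. Among the messages with name $\hat\nu$, it outputs the unique one for which $P_{t^n,y^n}$ is within $6\delta$ of the set $\{p(t)W_q(y|t):q\in\mathcal Q\}$.

*Analysis of error probability:* Fix an admissible $s^n$. Let $\mathcal F$ be the set of names that are carried or accused by a tag in $\bigcup_j\mathcal D_\eta(s_{(j)})$. This set depends only on $s^n$, and $|\mathcal F|\le BL(1+BL)$. Fix a message with $\nu\notin\mathcal F$ and consider the following events.

- $\mathrm E_1$: the word $t^n$ violates the cost limit in part (b), or $\|P_{t^n,s^n}-p\times P_{s^n}\|>\delta$, or the data symbols are not neutral in some window.
- $\mathrm E_2$: for some $j$, the inclusions $\mathcal D_\eta(s_{(j)})\subseteq\hat{\mathcal D}_j\subseteq\mathcal D_{\eta/2}(s_{(j)})$ fail.
- $\mathrm E_3$: a conclusion of Lemma 1(4) fails in some window.
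- $\mathrm E_4$: the true word fails the final test, or another word with name $\nu$ passes it.

We average over the codebook. The probability of $\mathrm E_1$ is exponentially small by Hoeffding's inequality and Lemma 1(3). The same holds for $\mathrm E_2$. Indeed, each of the polynomially many sums defining $\hat{\mathcal D}_j$ is within $\eta k/4$ of its mean, except with exponentially small probability, and these means are the sums defining $\mathcal D_\xi(s_{(j)})$.

Lemma 1(4), applied conditionally on $t^n$ and $V^n$, bounds $\mathrm E_3\cap\mathrm E_1^c$. The event $\mathrm E_4\cap\mathrm E_1^c$ is bounded as in Section V, using (7) and (10). Thus the union of the four events has probability at most $e^{-2cn}$ for some $c>0$.

Suppose that none of them occurs. By Lemma 1(2), no set $A_j$ is truncated. We check that $\hat\nu=\nu$.

1. Since $\nu\notin\mathcal F$, the tags $a_j$ are not suspects. Hence $a_{j_1}\in\mathcal L_{j_1}$ and $a_{j_2}\in\mathcal L_{j_2}$.
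2. Every name other than $\nu$ in a list before window $j_2$ belongs to a suspect of that window, and so lies in $A_{j_2}$. Hence $a_{j_2}$ is valid.
3. For $j>j_1$, every tag in $\mathcal L_j$ other than $a_j$ is a suspect. It neither carries nor accuses $\nu$, although $\nu$ occurs in $\mathcal L_{j_1}$. Hence it is not valid.

The last window with a valid tag is therefore no earlier than $j_2$, and its only valid tag has name $\nu$. Since $\mathrm E_4$ does not occur, the message is decoded correctly.

Finally we fix the codebook. Call a name $\nu\notin\mathcal F$ *bad* for $s^n$ if, given the codebook, the probability of $\mathrm E_1\cup\dots\cup\mathrm E_4$ averaged over $m'$ exceeds $e^{-cn}$. This depends only on the words with name $\nu$. Different names are thus bad independently, each with probability at most $e^{-cn}$ by Markov's inequality.

The probability that at least $\sqrt n$ names are bad is at most $2^ne^{-cn^{3/2}}$. A union bound over $\mathcal S^n$ gives one codebook for which this happens for no admissible $s^n$. Its average error is at most
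$$e^{-cn}+\frac{\sqrt n+BL(1+BL)}{n},$$
which tends to zero. $\square$

### B. Converse

As in Section V-B, it suffices to bound the rate of a deterministic code for i.i.d. states with distribution $q$. In part (a), Shannon's converse [4] gives $R\le\max_pI(p,W_q)$.

In part (b), $S_i$ is independent of $(M,V^{i-1},Y^{i-1})$. Hence $(M,Y^{i-1})\leftrightarrow X_i\leftrightarrow Y_i$ is a Markov chain, and the channel from $X_i$ to $Y_i$ is $W_q$. By Fano's inequality,
$$nR\le\sum_iI(M,Y^{i-1};Y_i)+o(n)\le\sum_iI(X_i;Y_i)+o(n)\le n\max_{p:\ \mathbb E\phi(X)\le\Gamma}I(p,W_q)+o(n).$$
Both bounds are continuous in $q$. Minimizing over $\mathcal Q$ gives (3) and (4), for random codes as well. $\square$

## VII. Conclusions and Final Remarks

In each of the three settings, an encoder that observes the jammer has no need for shared randomness. The proofs use a binning map that the decoder evaluates without the states and that the encoder can predict up to a bounded list. Look-ahead lets the encoder choose a winning index in advance, which gives the result for maximal error. A delayed and noisy view of the states is enough for average error.

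We have not treated causal CSI together with an input constraint. There the cost of a strategy depends on states that are yet to come, and [7] gives only bounds even for random codes. Non-identifiable observations are also left open. For them the jammer may forge a tag without changing the distribution of what the encoder sees.

## Appendix: Proof for the List Binning Lemma

Draw the symbols $g_a(i)$ independently. Each equals $t$ with probability $\beta$ for every $t\in\mathcal T$, and equals $\perp$ with probability $1-\delta$. By Hoeffding's inequality and a union bound over polynomially many events, for large $k$ there is a realization with
$$|I_a|\le2\delta k,\qquad |I_a\cap I_b|\le2\delta^2k,\qquad |\langle h_{a,t},h_{b,t'}\rangle|\le k^{2/3} \tag{11}$$
for all $a\ne b$ and all $t,t'$. Fix it. This proves part 1.

*Part 2.* Put $\xi=\eta/2$, fix $s\in\mathcal S$, and let $z_i=\mathbb 1[s_i=s]$. Suppose that $r$ distinct tags $a_1,\dots,a_r$ have strategies $t_j$ and signs $\sigma_j$ with $\sigma_j\langle h_{a_j,t_j},z\rangle\ge\xi k$. The Cauchy–Schwarz inequality and (11) give
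$$(r\xi k)^2\le k\,\Big\|\sum_j\sigma_jh_{a_j,t_j}\Big\|_2^2\le k\,(rk+r^2k^{2/3}).$$
Thus $\xi^2\le1/r+k^{-1/3}$, and so $r\le2/\xi^2$ for large $k$. Summing over $s$ gives at most $8|\mathcal S|/\eta^2\le L$ tags.

*Part 3.* Take $w(y|s)=\sum_xp(x|s)W(y|x,s)$. Each sum in (6) has independent zero-mean terms, each confined to an interval of length one. It exceeds $\eta k$ in absolute value with probability at most $2e^{-2\eta^2k}$. A union bound completes the proof.

*Part 4.* Let
$$T_b(t,t',y)=\sum_ic_{b,t,t'}(i)\,\mathbb 1[Y_i=y].$$
By the same estimate, with probability at least $1-e^{-\eta^2k}$ all these statistics are within $\eta k$ of their means. Assume that this holds.

Let $b\ne a$ and $b\notin\mathcal D_\eta(s^k)$, and consider the mean of $T_b$. Removing the mark of $a$ changes it by at most $|I_a\cap I_b|\le2\delta^2k$. Replacing $W(y|x_i,s_i)$ by $w(y|s_i)$ changes it by at most $\eta k$, by (6). The remaining sum satisfies
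$$\Big|\sum_sw(y|s)\sum_ic_{b,t,t'}(i)\,\mathbb 1[s_i=s]\Big|\le2|\mathcal S|\eta k,$$
because $b$ is not a suspect. By (5) and $\delta\le d/(8|\mathcal T|)$,
$$|T_b|\le\big(2\delta^2+(2|\mathcal S|+2)\eta\big)k\le\Big(\frac14+\frac15\Big)\beta dk<\frac{\beta dk}2.$$
Hence $b\notin\mathrm{bin}(Y^k)$.

Now let $a\notin\mathcal D_\eta(s^k)$ and $q=P_{s^k}$. The number of positions with $g_a(i)=t$ and $s_i=s$ is within $\eta k$ of $\beta kq(s)$. At these positions the input is $t(s)$. Therefore
$$\Big|\mathbb E\,T_a(t,t',y)-\beta k\big(W_q(y|t)-W_q(y|t')\big)\Big|\le2|\mathcal S|\eta k.$$
If $\Delta(q)\ge d$, the triple $(t,t',y)$ that attains $\Delta(q)$ gives
$$|T_a|\ge\big(\beta d-(2|\mathcal S|+1)\eta\big)k>\frac{\beta dk}2,$$
so $a\in\mathrm{bin}(Y^k)$. $\square$
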